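\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{mem}{Example}[section]
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}
\begin{document}
\title{A Short Proof of the Family Blowup Formula\\ of the Family Seiberg-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The family blowup formula of A.-K. Liu \cite{Liu} computes the family
Seiberg-Witten invariants of a bundle of four-manifolds blown up along a cross
section. In this paper we prove it, for pure and mixed invariants and in every
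chamber, by two explicit homotopies. No solutions are glued, and no limit of
long necks is taken.

For a single manifold the formula goes back to Fintushel and Stern \cite{FS}.
Liu's argument for families stretches a neck, glues moduli spaces in the
presence of an obstruction bundle, and computes that bundle by the family index
theorem. The gluing is only outlined there. Fr{\o}yshov \cite{Fr} carried out
the obstructed gluing for one manifold, and Baraglia and Konno \cite{BK} treated
families in which the Dirac operator of the second summand has index zero.

The shortest complete route that we know is Bauer's connected sum theorem
\cite{Ba}, which Tomlin extended to families \cite{T1} and then used to recover
Liu's formula \cite{T2}. Bauer switches off the nonlinear terms on a neck and
rotates necks into one another. To control these homotopies he needs three
estimates: an elliptic estimate for one-forms, uniform in the neck length and
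obtained from weighted spaces on manifolds with tubular ends; a decay estimate
for harmonic forms on the neck; and a priori bounds that improve themselves when
the neck is long.

We keep Bauer's rotation and his normalization of gauge transformations, and we
remove all three estimates. First we make the quadratic term bounded. This
device, with the maximum principle and the type of integral estimate that go
with it, is due to Furuta and Matsuo \cite{FM}. The new step is to solve the
curvature equation on the \emph{original} manifold, with one fixed metric, and
to use a cutoff of that solution as the connection form on both the stretched
manifold and its blowup. A bounded one-form on a ball is exponentially small in
the cylindrical metric, so the cutoff is harmless, and a straight line joins the
true equations to the modified ones. One integration of the Lichnerowicz formula
controls both this line and the rotation.

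Section \ref{s;constr} constructs the metrics and fixes the notation. Section
\ref{s;proof} proves the formula. Section \ref{s;ex} contains two examples and a
comparison with the algebraic version of the formula.

\medskip

We begin by recalling the invariants from \cite{LL}. Let $\cX\to B$ be a smooth
bundle of closed connected oriented four-manifolds with $b^+\geq1$ over a closed
oriented manifold. Let $\cL$ be a $spin^c$ structure on the vertical tangent
bundle; the same letter denotes its determinant line. Fix a chamber and a
homology orientation of the family. (If there is no such orientation, read
everything modulo $2$.) The family moduli space $\cM$ has dimension
\[
d(\cL)=\dim B+\tfrac14\bigl(c_1(\cL)^2-2\chi-3\operatorname{sign}\bigr).
\]
It maps to the bundle $J\to B$ of Jacobian tori of the fibers, and $J=B$ if
$b_1=0$. Evaluation of gauge transformations along a section $\sigma$ of $\cX$
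defines a line bundle on $\cM$, with first Chern class $e(\sigma)$. For
$\eta\in H^*(J;\mathbb Z)$ put
\[
FSW_B(\eta,\cL)=\langle\eta\,e(\sigma)^n,[\cM]\rangle,\qquad 2n=d(\cL)-\deg\eta,
\]
and put it equal to zero if there is no such integer $n\geq0$. The pure
invariant is the case $\eta=1$, and the mixed invariants are those with
$\eta\in H^*(B;\mathbb Z)$.

Let $s$ be a section whose normal bundle $N$ has a complex structure compatible
with the orientation. Let $\cX'$ be the blowup along $s$, with exceptional locus
$E=\PP(N)$. Along $s$ the structure $\cL$ is the canonical $spin^c$ structure of
$N$ twisted by a line bundle
\[
\Lambda=\sqrt{\cL_0\otimes(\det N)^{-1}},\qquad \cL_0=s^*\cL .
\]
For odd $m=2k-1$, the structure $\cL+mE$ on $\cX'$ equals $\cL$ away from $E$,
and near $E$ it is the canonical structure twisted by $\Lambda\otimes\cO(kE)$.
Define a bundle of rank $(m^2-1)/8$ over $B$ by
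\[
W_m=\begin{cases}
\Lambda\otimes\Sym^{(-m-3)/2}(N^*\oplus\C),& m\leq-3,\\
0,& m=\pm1,\\
\Lambda\otimes\det N\otimes\Sym^{(m-3)/2}(N\oplus\C),& m\geq3.
\end{cases}
\]
The blowing down map identifies the Jacobian bundles, the chambers and the
homology orientations of $\cX$ and $\cX'$. We use corresponding choices on the
two sides.

\begin{main}[Family blowup formula]
Define the invariants of $\cX'$ by a section $\sigma'$, and those of $\cX$ by
its image $\sigma$. For every odd $m$ and every $\eta\in H^*(J;\mathbb Z)$ with
$\deg\eta\leq d(\cL+mE)=d(\cL)-\frac{m^2-1}4$,
\[
FSW_B(\eta,\cL+mE)=\sum_{i\geq0}
FSW_B\bigl(\eta\,c_i(W_m\otimes\cP_\sigma^{-1}),\cL\bigr).
\]
Here $\cP_\sigma\to J$ is the Poincar\'e line bundle, normalized along $s$ and
restricted to $\sigma$. It is trivial if $b_1=0$ or if $\sigma$ is homotopic to
$s$. In particular $FSW_B(\eta,\cL\pm E)=FSW_B(\eta,\cL)$.
\end{main}

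This is Main Theorem 0.1 of \cite{Liu} together with its mixed version (Theorem
2.2 there), with two corrections. The factor $\det N$ for $m\geq3$ is missing in
\cite{Liu}. So is the twist by $\cP_\sigma$, which matters only when $b_1>0$ and
$\sigma$ is not homotopic to $s$. The examples in section \ref{s;ex} show that
the formula is false without either correction.

\section{The family blowing up construction with a long neck}\label{s;constr}

For a $spin^c$ connection $A$, let $F_A$ be the real two-form such that the
determinant line has curvature $2iF_A$. Thus $F_{A+ia}=F_A+da$. We identify a
real self-dual form $\omega$ with the traceless Hermitian endomorphism
$\phi\mapsto i\omega\cdot\phi$ of the positive spinors, and $|\omega|$ is its
operator norm. If $\kappa$ is the scalar curvature, the Lichnerowicz formula is
\begin{equation}\label{e;lich}
D_A^*D_A=\nabla_A^*\nabla_A+\kappa/4+F_A^+ .
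\end{equation}

Near $s(B)$ everything is associated with the unitary frame bundle of
$(N,\Lambda)$, whose group is $G=U(2)\times U(1)$. We use the same letter for a
$G$-space and for its associated bundle over $B$. Give the sphere
$N\cup\{\infty\}$ the spin structure twisted by the constant line
$\sqrt{\cL_0}$. Over $N$ this is the canonical $spin^c$ structure twisted by
$\Lambda$, so it is $G$-equivariant and is the local model of $\cL$.

Put $t=-\log|x|$ for $x\in N\setminus0$. The \emph{cylinder} is
$N\setminus0=\mathbb R\times S^3$, with the metric $dt^2+g_{S^3}$ and the
trivial connection on the determinant line. There are three \emph{caps}: the
ball $U$ around $0$, the ball $U^-$ around $\infty$, and the blowup $Z$ of $U$
at $0$ with the structure $\cL+mE$.

\begin{lemm}\label{l;caps}
Each cap has a $G$-invariant metric and $spin^c$ connection which are those of
the cylinder near the boundary and satisfy $\kappa/4-|F^+|>0$.
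\end{lemm}

\noindent Proof: Choose a smooth concave function $\gamma$ on $[0,\infty)$ with
$\gamma(r)=\sin r$ near $0$ and $\gamma(r)=1$ for large $r$. On the balls take
the trivial connection on the determinant line and the metric
$dr^2+\gamma^2g_{S^3}$. Its scalar curvature is
$6(1-\gamma'^2)/\gamma^2-6\gamma''/\gamma>0$.

Let $\theta_1,\theta_2,\theta_3$ be the standard coframe of $S^3$, where
$\theta_3$ is the Hopf connection form and $d\theta_3=2\theta_1\wedge\theta_2$.
On $Z$ take the metric $dr^2+\theta_1^2+\theta_2^2+\gamma^2\theta_3^2$, with
$E=\{r=0\}$. It has $\kappa=8-2\gamma^2-2\gamma''/\gamma\geq6$. Away from $E$,
trivialize $\cO(mE)$ by the $m$th power of the canonical section of $\cO(E)$,
scaled to unit length. Take the connection
\[
d+i\rho(r)\theta_3,\qquad \rho(r)=m\exp\Bigl(-2\int_0^r\gamma\Bigr).
\]
It extends smoothly over $E$, because $\rho$ is even near $0$ and $\rho(0)=m$.
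Its curvature $2i\rho\,(\theta_1\wedge\theta_2-\gamma\,dr\wedge\theta_3)$ is
anti-self-dual. Since $\rho$ and $\rho'$ tend to zero, we may cut $\rho$ off at
a large value of $r$ and keep $|F^+|\leq1$. $\Box$

\medskip

Identify a neighborhood of $s(B)$ with the balls of radius $2$ in $N$. Fix a
fiberwise metric $g_0$ on $\cX$ which is Euclidean there, and a reference
connection $A_0$ which is trivial there on the determinant line. The \emph{core}
$K$ is the complement of the open unit balls. Fix a metric $g$ on
$\cX\setminus s(B)$ which is conformal to $g_0$ and equals
$g_0/|x|^2=dt^2+g_{S^3}$ for $t\geq0$. For $T\geq1$, use the neck
$C=[0,T+2]\times S^3$ to form four families of closed manifolds:
\[
\begin{aligned}
Y&=K\cup C\cup U,&\qquad Y'&=K\cup C\cup Z,\\
\Sigma&=U^-\cup C\cup U,& P&=U^-\cup C\cup Z.
\end{aligned}
\]
They carry the metric $g$ and the connection $A_0$ on $K$ and $C$, and the data
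of Lemma \ref{l;caps} on the caps. We still call the resulting connections
$A_0$. The families $Y$ and $Y'$ are models of $(\cX,\cL)$ and $(\cX',\cL+mE)$.

Next we move the cohomology into the core. A closed form of positive degree on
$\cX_b$ has a radial primitive $\xi$ on the ball of radius $2$. Subtract from it
the differential of $\xi$ times a fixed radial cutoff function equal to $1$ near
the unit ball. Apply this to the $g_0$-harmonic one-forms and to the
$g_0$-harmonic self-dual two-forms. We obtain vector bundles $\cH^1$ and $\cH^+$
over $B$ of closed forms supported in the interior of $K$. On each of $\cX$, $Y$
and $Y'$, the bundle $\cH^1$ represents the first cohomology, and $\cH^+$
represents a maximal positive subspace of the second cohomology.

\begin{lemm}\label{l;hodge}
Take any fiberwise metric on $\cX$, $Y$ or $Y'$. Every self-dual form
$\omega\in L^5$ on a fiber can be written uniquely as
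\[
\omega=d^+a+v^+,\qquad a\in L^5_1\text{ coexact},\quad v\in\cH^+ .
\]
Moreover $\|a\|_{L^5_1}+|v|\leq c\,\|\omega\|_{L^5}$, with $c$ depending on the
family and its metric.
\end{lemm}

\noindent Proof: By Hodge theory, $d^+$ is injective on coexact forms and has
closed image of codimension $b^+$. If $d^+a+v^+=0$, then $v+da$ is
anti-self-dual. Hence $\int v\wedge v=\int(v+da)^2\leq0$, and so $v=0$. Thus
$(a,v)\mapsto d^+a+v^+$ is an isomorphism. The bound is uniform because $B$ is
compact. $\Box$

\section{The Blowup Formula and Its Proof}\label{s;proof}

The idea is that $Y\sqcup P$ and $Y'\sqcup\Sigma$ differ only by an exchange of
caps. The exchange can be performed by a rotation, provided the equations on $Y$
and $Y'$ have the same nonlinear terms and these vanish at the end of the neck
and on the caps. We first bring the equations into this form. Throughout, $M$
denotes either $Y$ or $Y'$.

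\subsection{The Equations in Terms of the Spinor Alone}

Let $q(\phi)=2\phi\phi^*-|\phi|^2$, so that $q(\phi)\phi=|\phi|^2\phi$. Up to a
rescaling of $\phi$, the Seiberg-Witten equations with perturbation $\mu$ are
\[
D_A\phi=0,\qquad F_A^+=q(\phi)+\mu .
\]
By Lemma \ref{l;hodge}, $F_{A_0}^+-\mu$ is congruent to $w^+$ modulo the image
of $d^+$, for a unique section $w$ of $\cH^+$. There is a reducible solution
over $b$ exactly when $w(b)=0$. The metrics and perturbations with a given $w$
form a contractible space. So the chambers of $\cX$, and those of $\cX'$, are
the homotopy classes of nowhere zero sections $w$. Fix such a $w$, and use
$\mu=F_{A_0}^+-w^+$ on both $Y$ and $Y'$.

Every connection on a fiber of $M$ is gauge equivalent to $A_0+ih+ia$, with
$h\in\cH^1$ and $a$ coexact. The remaining gauge transformations $u$ satisfy
$u^{-1}du\in i\cH^1$, so they are constant outside $K$. They form the product of
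the constants $S^1$ and the lattice $\Gamma\cong H^1(\cX_b;\mathbb Z)$ of those
equal to $1$ outside $K$. Dividing by $\Gamma$ gives $J=\cH^1/\Gamma$ and
complex Banach bundles $\cS^+$ and $\cS^-$ over $J$. Their fibers are the
positive spinors of class $L^5_1$ and the negative spinors of class $L^5$.
Recall that $L^5_1$ embeds compactly in $C^0$. With $D=D_{A_0+ih}$, the
equations become
\begin{equation}\label{e;sw}
D\phi+ia\cdot\phi=0,\qquad d^+a+w^+=q(\phi).
\end{equation}

Put $V=\kappa/4-|F_{A_0}^+|-|w^+|$. By Lemma \ref{l;caps} there are constants
$\delta,R>0$, independent of $T$, such that
\begin{equation}\label{e;V}
V\geq2\delta\ \text{ on the neck and the caps},\qquad
V\geq2\delta-R\ \text{ on }K .
\end{equation}
Choose a smooth, bounded, nondecreasing function $\lambda$ on $[0,\infty)$ with
$\lambda(x)=x$ for $x\leq R$, and put
\[
Q(\phi)=\lambda(|\phi|^2)\,|\phi|^{-2}q(\phi).
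\]
Then $Q$ is smooth and bounded, and $Q(\phi)\phi=\lambda(|\phi|^2)\phi$. The
solutions of all the equations below are smooth, by elliptic regularity.

\begin{lemm}\label{l;trunc}
Replacing $q$ by $Q$ in \eqref{e;sw} changes neither the set of solutions nor
the equations near that set.
\end{lemm}

\noindent Proof: By \eqref{e;lich}, a solution of the equations with $Q$
satisfies
\[
\tfrac12d^*d|\phi|^2+\bigl(V+\lambda(|\phi|^2)\bigr)|\phi|^2\leq0 .
\]
At a positive maximum of $|\phi|$ this gives $\lambda(|\phi|^2)\leq-V<R$. Hence
$|\phi|^2<R$ everywhere. The same argument applies to $q$, with $\lambda(x)=x$.
The two equations agree on the open set $\sup|\phi|^2<R$. $\Box$

\medskip

Define $a(\phi)$ and $v(\phi)$ by Lemma \ref{l;hodge} on $M$, so that
\begin{equation}\label{e;a}
d^+a(\phi)+v(\phi)^+=Q(\phi).
\end{equation}
The curvature equation now says that $a=a(\phi)$ and $v(\phi)=w$. The first
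condition is transverse and eliminates $a$. We are left with the map
\[
f_M:\cS^+\to\cS^-\oplus\cH^+,\qquad
f_M(\phi)=\bigl(D\phi+ia(\phi)\cdot\phi,\ v(\phi)-w\bigr).
\]

We count zeros in the usual way (see \cite[\S2]{Br}). Consider a smooth
$S^1$-equivariant map $f:\cS^+\to\cS^-\oplus\cH^+$ over $J$ which differs from a
family of complex linear Fredholm operators $\cS^+\to\cS^-$ by a map with
compact derivative. Suppose that its zero set is compact and misses the zero
section. Then $f$ is a Fredholm section over $(\cS^+\setminus0)/S^1$, and a
small generic perturbation turns its zero set into a closed
manifold.\footnote{As always for families, changes of trivialization over $B$
are smooth only on smooth sections. We take perturbations of finite rank with
smooth values, so that all zeros are smooth and this causes no difficulty.}
This manifold is oriented by the complex structures of $\cS^\pm$ and the
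orientation of $TJ\oplus\cH^+$. Let $\cO(1)$ be the dual of the line spanned by
$\phi$, and put $e=c_1(\cO(1))$. For $\alpha\in H^*(J;\mathbb Z)[e]$, let
$I(f;\alpha)$ be the value of $\alpha$ on the perturbed zero set. We use two
properties.

\begin{itemize}
\item[(a)] $I(f_\tau;\alpha)$ is constant along a smooth homotopy $f_\tau$,
$0\leq\tau\leq1$, of such maps, provided the total zero set is compact.
\item[(b)] If $D'$ is a family of injective complex linear Fredholm operators
with cokernel bundle $W\to J$, then
\[
I(f\oplus D';\alpha)=I\bigl(f;\alpha\,c_{top}(W\otimes\cO(1))\bigr).
\]
\end{itemize}

Property (a) is the cobordism argument. For (b), split the target of $D'$ as
$\operatorname{im}D'\oplus W$. The first component of the equation $D'\psi=0$
cuts out $\psi=0$ transversally. The second vanishes identically, and we perturb
it to a generic section of $W\otimes\cO(1)$.

The nonlinear terms of all our maps are smooth functions of $\phi\in C^0$, so
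they have compact derivative on $L^5_1$. By Lemma \ref{l;trunc} and the
elimination of $a$, the number $I(f_M;\alpha)$ is the value of $\alpha$ on the
family moduli space of $M$. Any sign due to orientation conventions depends only
on $\dim B$, $b_1$ and $b^+$, and is therefore common to $Y$ and $Y'$.

\subsection{The Two Homotopies}

Choose cutoff functions $\beta_0$ and $\beta$ with values in $[0,1]$. The fixed
function $\beta_0$ equals $1$ on $K$ and vanishes for $t\geq1$. The function
$\beta$ equals $1$ on $K\cup\{t\leq T\}$, vanishes for $t\geq T+1$, and has
$|d\beta|\leq2$. Both vanish on the caps.

The region $K\cup\{t\leq T+1\}$ is common to $\cX$, $Y$ and $Y'$, and
self-duality is conformally invariant. So for a spinor $\phi$ on $M$ we may
regard $\beta_0Q(\phi)$ as a self-dual form on $(\cX,g_0)$. Apply Lemma
\ref{l;hodge} \emph{on $(\cX,g_0)$} to write
\[
\beta_0Q(\phi)=d^+a_{\cX}(\phi)+\bar v(\phi)^+,
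\qquad\text{and put}\quad \bar a(\phi)=\beta\,a_{\cX}(\phi).
\]
Then $\bar a(\phi)$ is a one-form on $M$. The forms $\beta_0Q(\phi)$ and
$\bar v(\phi)$ are supported where $\beta=1$, so
\begin{equation}\label{e;abar}
d^+\bar a(\phi)+\bar v(\phi)^+=\beta_0Q(\phi)+\epsilon(\phi),\qquad
\epsilon(\phi)=\bigl(d\beta\wedge a_{\cX}(\phi)\bigr)^+ .
\end{equation}
The function $Q$ is bounded, and $g_0$ and $\beta_0$ are fixed. Hence
$|a_{\cX}(\phi)|_{g_0}\leq c_0$ for a constant $c_0$ independent of $\phi$, of
the fiber and of $T$. In the cylindrical metric this reads
$|a_{\cX}(\phi)|_g\leq c_0\exp(-t)$. Since $d\beta$ is supported in $t\geq T$,
we can fix $T$, once and for all, so that
\begin{equation}\label{e;eps}
|\epsilon(\phi)|\leq\delta\quad\text{for every }\phi .
\end{equation}
From here on, constants may depend on $T$. Define
\[
\bar f_M(\phi)=\bigl(D\phi+i\bar a(\phi)\cdot\phi,\ \bar v(\phi)-w\bigr).
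\]
Its nonlinear terms depend only on the restriction of $\phi$ to
$K\cup\{t\leq T+1\}$, and they are given by the same formulas for $Y$ and $Y'$.

\begin{prop}\label{p;line}
$I(f_M;\alpha)=I(\bar f_M;\alpha)$ for all $\alpha$.
\end{prop}

\noindent Proof: Let $f_\tau=(1-\tau)f_M+\tau\bar f_M$ and
$a_\tau=(1-\tau)a+\tau\bar a$. The zero section contains no zeros, since
$f_\tau(0)=(0,-w)$. Let $\phi$ be a zero of $f_\tau$ and put
$A=A_0+ih+ia_\tau(\phi)$. Then $D_A\phi=0$ and
$(1-\tau)v(\phi)+\tau\bar v(\phi)=w$. By \eqref{e;a} and \eqref{e;abar},
\[
F_A^+=F_{A_0}^+-w^++(1-\tau+\tau\beta_0)\,Q(\phi)+\tau\epsilon(\phi).
\]
The coefficient of $Q(\phi)$ is nonnegative and equals $1$ on $K$. Integrating
\eqref{e;lich} over the fiber and using \eqref{e;eps}, we get
\[
\int_M(V-\delta)|\phi|^2+\int_K\lambda(|\phi|^2)|\phi|^2\leq0 .
\]
By \eqref{e;V}, and because $(R-\lambda(x))x\leq R^2$ for all $x\geq0$,
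\begin{equation}\label{e;L2}
\delta\int_M|\phi|^2\leq\int_K\bigl(R-\lambda(|\phi|^2)\bigr)|\phi|^2
\leq R^2\operatorname{vol}(K).
\end{equation}
Since $Q$ is bounded, $a_\tau(\phi)$ is bounded in $C^0$. The elliptic estimate
for $D$, followed by interpolation, therefore gives
\[
\|\phi\|_{L^5_1}\leq c\,\|\phi\|_{L^5}
\leq\tfrac12\|\phi\|_{L^5_1}+c'\|\phi\|_{L^2}.
\]
So the zeros are bounded in $L^5_1$, uniformly over the compact space
$J\times[0,1]$. Any sequence of zeros then has a subsequence converging in
$C^0$. Along it the nonlinear terms converge in $L^5$, so by the elliptic
estimate it converges in $L^5_1$. The total zero set is compact, and (a)
applies. $\Box$

\medskip

Let $D_P$ and $D_\Sigma$ be the Dirac operators of $A_0$ on $P$ and $\Sigma$,
pulled back from $B$ to $J$.

\begin{prop}\label{p;rot}
$I(\bar f_Y\oplus D_P;\alpha)=I(\bar f_{Y'}\oplus D_\Sigma;\alpha)$ for all
$\alpha$.
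\end{prop}

\noindent Proof: The families $Y$ and $P$ contain identical collars
$[T+1,T+2]\times S^3$, on which $h$ and $\bar a(\phi)$ vanish. So a spinor
$\Phi=(\phi,\psi)$ on $Y\sqcup P$ restricts to a pair of spinors on one collar.
Choose a smooth function $\vartheta(t)$ equal to $0$ near $T+1$ and to $\pi/2$
near $T+2$, and let
\[
O_\tau=\begin{pmatrix}\cos\tau\vartheta&-\sin\tau\vartheta\\
\sin\tau\vartheta&\cos\tau\vartheta\end{pmatrix}
\]
act on such pairs. On the collars, replace the spinor connection $\nabla$ by
$O_\tau^{-1}\nabla O_\tau$ and the Dirac operator by $O_\tau^{-1}DO_\tau$. Change
nothing elsewhere. Since $\vartheta$ is constant near the ends, this gives a
unitary connection and an elliptic operator $D_\tau$ on $Y\sqcup P$. Formula
\eqref{e;lich} still holds for them. Indeed it is local, and on the collars its
curvature term is the constant $\kappa/4=3/2$, which commutes with $O_\tau$. Put
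\[
\tilde f_\tau(\Phi)=\bigl(D_\tau\Phi+(i\bar a(\phi)\cdot\phi,0),\
\bar v(\phi)-w\bigr).
\]
At a zero, \eqref{e;abar} gives the curvature term
$F_{A_0}^+-w^++\beta_0Q(\phi)+\epsilon(\phi)$ on $Y$, and $V\geq2\delta$ holds
on $P$. So integration of \eqref{e;lich} gives \eqref{e;L2} for $\Phi$ on
$Y\sqcup P$. The rest of the proof of Proposition \ref{p;line} applies
unchanged, and $I(\tilde f_0;\alpha)=I(\tilde f_1;\alpha)$.

By definition $\tilde f_0=\bar f_Y\oplus D_P$. To identify $\tilde f_1$, consider
the map on spinors which is the identity on the sides of the collars containing
$K$ and $U^-$, is $O_1$ on the collars, and is
$(\phi|_U,\psi|_Z)\mapsto(-\psi|_Z,\phi|_U)$ on the other sides. It is a complex
linear isomorphism, over $J$, from spinors on $Y\sqcup P$ to spinors on
$Y'\sqcup\Sigma$. It carries $D_1$ to $D\oplus D_\Sigma$, and it is the identity
on the region that the nonlinear terms involve. Hence it carries $\tilde f_1$ to
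$\bar f_{Y'}\oplus D_\Sigma$, preserving orientations and the class $e$. $\Box$

\subsection{The Obstruction Bundle and the Formula}

The following computation is that of \cite{Liu}, with the family index theorem
replaced by $G$-equivariance.

\begin{prop}\label{p;W}
$D_\Sigma$ is invertible, and $D_P$ is injective with cokernel $W_m$.
\end{prop}

\noindent Proof: Both operators are injective by \eqref{e;lich} and Lemma
\ref{l;caps}. On $\Sigma$ the determinant line is flat, so the Lichnerowicz
formula for negative spinors shows that $D_\Sigma^*$ is injective too.

The family $D_P$ is associated with a single $G$-equivariant operator. Its
cokernel is therefore associated with a representation of $G$, namely minus the
equivariant index. This is the equivariant index of $P$ with the reversed
orientation, and it does not depend on the invariant metric and connection.

Now $P$ is the blowup of $N\cup\{\infty\}$ at $0$. The map $x\mapsto[x:|x|^2]$
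extends to an equivariant orientation-reversing diffeomorphism
$P\to\PP(N\oplus\C)$. It sends $\infty$ to $[0:1]$, and it is the identity from
$E$ to the line $\PP(N)$. An equivariant line bundle on $\PP(N\oplus\C)$ is
determined by its degree and its fiber at $[0:1]$. In particular these bundles
form a torsion-free group, so an equivariant $spin^c$ structure is determined by
its determinant line. Ours has degree $-m$ and fiber $\cL_0$, so it is
$\cL_0\otimes\cO(-m)$. The canonical structure has determinant
$\det N\otimes\cO(3)$. Thus ours is the canonical structure twisted by
$\Lambda\otimes\cO(n)$ with $n=-(m+3)/2$, and its index is
\[
\Lambda\otimes\sum_i(-1)^iH^i\bigl(\PP(N\oplus\C),\cO(n)\bigr).
\]
For $n\geq0$ only $H^0=\Sym^n(N^*\oplus\C)$ is nonzero. For $n=-1,-2$ all the
groups vanish. For $n\leq-3$ only $H^2$ is nonzero. Since the canonical bundle
is $(\det N)^{-1}\otimes\cO(-3)$, Serre duality gives
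$H^2=\det N\otimes\Sym^{-n-3}(N\oplus\C)$. In each case the index is $W_m$.
$\Box$

\begin{theo}\label{t;all}
Let $\cM$ and $\cM'$ be the family moduli spaces of $\cL$ and $\cL+mE$ in
corresponding chambers. For every $\alpha\in H^*(J;\mathbb Z)[e]$,
\[
\langle\alpha,[\cM']\rangle=
\langle\alpha\,c_{top}(W_m\otimes\cO(1)),[\cM]\rangle .
\]
\end{theo}

\noindent Proof: By Propositions \ref{p;line}, \ref{p;rot} and \ref{p;W} and
property (b),
\begin{align*}
I(f_{Y'};\alpha)&=I(\bar f_{Y'};\alpha)=I(\bar f_{Y'}\oplus D_\Sigma;\alpha)
=I(\bar f_Y\oplus D_P;\alpha)\\
&=I\bigl(\bar f_Y;\alpha\,c_{top}(W_m\otimes\cO(1))\bigr)
=I\bigl(f_Y;\alpha\,c_{top}(W_m\otimes\cO(1))\bigr).\qquad\Box
\end{align*}

\noindent Proof of the Main Theorem: The bundle $\cP_\sigma$ is
$(\cH^1\times\C)/\Gamma$, where $u\in\Gamma$ acts on $\C$ by $u(\sigma(b))$. It
depends only on the homotopy class of $\sigma$, and it is trivial if $b_1=0$ or
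$\sigma=s$. Since every $u\in\Gamma$ equals $1$ outside $K$, the sections
$\sigma'$ and $\sigma$ define the same bundle. A residual gauge transformation
$(z,u)\in S^1\times\Gamma$ takes the value $z\,u(\sigma(b))$ at $\sigma(b)$.
Hence $e(\sigma)$ on $\cM$ and $e(\sigma')$ on $\cM'$ are both given by
$e+c_1(\cP_\sigma)$. With $\ell=(m^2-1)/8$ it follows that
\[
c_{top}(W_m\otimes\cO(1))=
\sum_{i=0}^{\ell}c_i(W_m\otimes\cP_\sigma^{-1})\,e(\sigma)^{\ell-i}.
\]
If $d(\cL+mE)-\deg\eta=2n\geq0$, apply Theorem \ref{t;all} to
$\alpha=\eta\,(e+c_1(\cP_\sigma))^n$. If this difference is odd, both sides of
the formula are zero. $\Box$

\section{Examples and the Algebraic Formula}\label{s;ex}

Nothing in this section is used in the proof. Both examples are product
families, with a chamber that is constant over $B$. The ordinary invariants of
the fibers are given by the wall crossing formula \cite{OT}.

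\begin{mem}[The factor $\det N$]\rm
Let $\cX=\C\PP^2\times\C\PP^2\to\C\PP^2$, let $s$ be the diagonal, and let $\cL$
be $\cO(5)$ pulled back from the fiber. Choose the chamber in which the ordinary
invariant is $\pm1$. Here $N=T\C\PP^2$, $\Lambda=\cO(1)$ and $d(\cL+5E)=2$. Only
the top degree class of $B$ contributes to the formula, and
\[
\int_Bc_2\bigl(\cO(n)\otimes(N\oplus\C)\bigr)=3(n+1)^2 .
\]
Our formula has $n=4$ and gives $FSW_B(1,\cL+5E)=\pm75$. Without $\det N$ one
has $n=1$ and gets $\pm12$. By charge conjugation the invariant must agree, up
to sign, with that of $\cL^{-1}-5E$. For the latter, the formula of \cite{Liu}
for negative $m$ also gives $\pm75$.
\end{mem}

\begin{mem}[The twist by $\cP_\sigma$]\rm
Take the fiber $T^2\times S^2$ and the base $B=T^2$, and let $\cL$ be pulled
back from the fiber with $c_1(\cL)^2=16$. Choose the chamber opposite to that of
positive scalar curvature. Let $s(b)=(b,x_0)$ and $\sigma(b)=(0,x_1)$, with
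$x_0\neq x_1$. Then $W_{-5}=\Lambda^{\oplus3}$ and $d(\cL-5E)=0$. The torus $J$
is the product of $B$ and its dual, and $p=c_1(\cP_\sigma)$ satisfies
$\int_Jp^2=\pm2$. Omitting $\cP_\sigma$ changes the right side of the pure
formula by $3\langle p^2e(\sigma),[\cM]\rangle$. The invariant of the fiber with
the top class of its Jacobian inserted is $\pm1$, so this change is $\pm6$.
\end{mem}

The paper \cite{Liu} also constructs algebraic invariants of projective
families and states a parallel formula for them. We do not revisit that
construction, but the same bundle $W_m$ appears there for a simple reason. Let
$\cE$ be a line bundle on a smooth projective family $\pi:\cX\to B$ of surfaces
with an algebraic section $s$, let $\pi'$ be the blown up family, and put
$\Lambda=s^*\cE$. (A base change allows $\cE$ to vary over the Picard variety.)
We have $R\pi'_*\cE=R\pi_*\cE$, and the quotient $\cE(jE)/\cE((j-1)E)$ is
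$\Lambda\otimes\cO_{\PP(N)}(-j)$. The direct image of this quotient in $K(B)$ is
$\Lambda\otimes\Sym^{-j}N^*$ for $j\leq0$, is zero for $j=1$, and is
$-\Lambda\otimes\det N\otimes\Sym^{j-2}N$ for $j\geq2$. Summing over $j$ gives
\[
R\pi'_*\cE(kE)=R\pi_*\cE-[W_{2k-1}].
\]
When the second direct images vanish, the algebraic invariants are the numbers
\[
\int_{\PP(V_0)}\eta\,e^n\,c_{top}(V_1\otimes\cO(1))=\int_B\eta\,c(V_1-V_0),
\]
where $V_0$ and $V_1$ are vector bundles with $V_0-V_1=R\pi_*\cE$, and $n\geq0$
is fixed by the dimension. In this case the algebraic blowup formula, again with
the factor $\det N$, follows from the multiplicativity of the total Chern class.

\begin{thebibliography}{Liu}
\bibitem[BK]{BK} D. Baraglia and H. Konno, \emph{A gluing formula for families
Seiberg-Witten invariants}, Geom. Topol. 24 (2020), 1381--1456.
\bibitem[Ba]{Ba} S. Bauer, \emph{A stable cohomotopy refinement of
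Seiberg-Witten invariants: II}, Invent. Math. 155 (2004), 21--40.
\bibitem[Br]{Br} R. Brussee, \emph{The canonical class and the $C^\infty$
properties of K\"ahler surfaces}, New York J. Math. 2 (1996), 103--146.
\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Immersed spheres in
4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995),
145--157.
\bibitem[Fr]{Fr} K. A. Fr{\o}yshov, \emph{A generalized blow-up formula for
Seiberg-Witten invariants}, arXiv:math/0604242.
\bibitem[FM]{FM} M. Furuta and S. Matsuo, \emph{The perturbation of the
Seiberg-Witten equations revisited}, arXiv:1405.1219.
\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{Family Seiberg-Witten invariants
and wall crossing formulas}, Comm. Anal. Geom. 9 (2001), 777--823.
\bibitem[Liu]{Liu} A.-K. Liu, \emph{The family blowup formula of the family
Seiberg-Witten invariants}, arXiv:math/0305294.
\bibitem[OT]{OT} C. Okonek and A. Teleman, \emph{Seiberg-Witten invariants for
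manifolds with $b_+=1$ and the universal wall crossing formula}, Internat. J.
Math. 7 (1996), 811--832.
\bibitem[T1]{T1} J. Tomlin, \emph{A general connected sum formula for the
families Bauer-Furuta invariant}, arXiv:2510.14201.
\bibitem[T2]{T2} J. Tomlin, \emph{A general connected sum formula for the
families Seiberg-Witten invariant}, arXiv:2510.17141.
\end{thebibliography}
\end{document}
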